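\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assu}{Assumption}
\newtheorem{pb}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\opt}{\mathsf{AoI}_{\mathsf{opt}}}
\newcommand{\on}{\pi_{\mathsf{emp}}}
\newcommand{\Db}{\overline{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbb{I}}
\allowdisplaybreaks

\begin{document}
\title{The Exact Regret of Age Optimal Sampling Under a Frequency Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to time status updates over a channel with i.i.d.\ delays of unknown distribution, so as to minimize the Age of Information (AoI) under a limit on the sampling frequency. Tang \emph{et al.} proved that regret $\mathcal{O}(\ln K)$ over $K$ samples is achievable when the delay is bounded and the limit is absent. We give a policy that uses no prior information, meets the limit in expectation in every cycle, and attains the minimum AoI almost surely whenever the delay has a finite second moment. For every continuous delay distribution and every frequency limit, we find the exact coefficient $C\in[0,\infty]$ of $\ln K$ in the local minimax regret, and the policy attains it. When the constraint is active, $C$ is always finite, and no feasible policy improves on it at even one distribution. Over all delays bounded by $B$, the minimax regret is $(B^2/8+o(1))\ln K$ without the constraint and $\Theta(\sqrt K)$ with it. Without the constraint and with a bounded $r$-th moment, $2\le r<4$, it is $\Theta(K^{4/r-1})$. The same policy attains all of these rates.
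\end{abstract}

\section{Introduction}
A remote monitor needs recent information about the process it observes. The Age of Information (AoI) \cite{kaul} measures this by the time since the newest delivered sample was taken. When the channel delay is random, sampling immediately after each delivery need not minimize the AoI \cite{yates}. For a known delay distribution, Sun \emph{et al.} \cite{sun} showed that a threshold rule is optimal, with or without a constraint on the sampling frequency.

For an unknown distribution, the threshold has to be learned. Tsai and Wang \cite{tsai} gave online algorithms that converge to the optimum. Tang \emph{et al.} \cite{tang} combined a Robbins--Monro iteration with a virtual queue. For bounded delays and no frequency constraint, they proved that the cumulative AoI regret after $K$ samples is $\mathcal{O}(\ln K)$, and they gave a minimax lower bound of the same order. With the constraint, they proved that it is met asymptotically. Logarithmic regret was later obtained for the Wiener process under a fourth moment condition \cite{wiener}, for the Ornstein--Uhlenbeck process \cite{ou}, and for unreliable channels \cite{he}. Each of these regret bounds assumes that the constraint is absent. For general renewal systems, Neely proved an optimality gap of order $\ln K/K$ under strong concavity and without constraints \cite{neely1}, and accuracy $\epsilon$ after order $\epsilon^{-2}$ frames with constraints \cite{neely2}. Inoue \emph{et al.} \cite{inoue} recently proved almost sure convergence of a gradient method that penalizes the sampling rate.

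To our knowledge, no logarithmic regret bound is known for the constrained problem posed in \cite{tang}. Even without the constraint, the optimal constant and the optimal rate for heavy-tailed delays are unknown. Our contributions are the following.
\begin{itemize}
\item We propose a policy that meets the frequency constraint in expectation in every cycle and attains the minimum AoI almost surely. It needs only a finite second moment (Theorem~\ref{thm:as}).
\item For continuous delay distributions and every frequency limit, we compute the coefficient of $\ln K$ in its regret (Theorem~\ref{thm:exact}) and prove a matching local minimax converse. When the constraint is active, the converse holds at each individual distribution (Theorem~\ref{thm:conv}).
\item We find the minimax regret over bounded delays and over moment classes (Theorem~\ref{thm:minimax}). In particular, the uniform $\mathcal{O}(\ln K)$ bound of \cite{tang} cannot be extended to the constrained problem, where the worst case is $\Theta(\sqrt K)$.
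\end{itemize}

Several of our tools come from other fields. The policy solves an empirical problem that includes the current observation, so that feasibility follows from symmetry. This device appears in online packing \cite{kesselheim} and in conformal risk control \cite{crc}. Logarithmic regret under resource constraints is known in online linear programming with a given horizon \cite{liye}. Removing extreme observations is classical \cite{mori,lugosi}. Our converses use the van Trees inequality \cite{gill}, as is done for dynamic pricing in \cite{keskin}, a change of measure in the style of Chapman and Robbins \cite{chapman}, and the rare-outlier construction from mean estimation \cite{devroye}.

\section{Problem Formulation}
\subsection{System Model}
We use the model of \cite{sun,tang}. Sample $k$ is taken at time $S_k$, with $S_1=0$. It is delivered and acknowledged at time $S_k+D_k$. The sensor then waits for $W_k\ge0$, so cycle $k$ has length $L_k:=S_{k+1}-S_k=D_k+W_k$. A policy $\pi$ chooses $W_k$ as a measurable function of $D_1,\dots,D_k$ and of an independent random seed.

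\begin{assu}\label{assu}
The delays are i.i.d.\ with a law $P$ on $[0,\infty)$ satisfying $\Db:=\E[D]>0$ and $\E[D^2]<\infty$.
\end{assu}
If $\E[D^2]=\infty$, every policy has infinite expected AoI. All laws below satisfy Assumption~\ref{assu}, and the sensor knows nothing else about $P$.

\subsection{Age of Information}
The AoI $A(t)$ is the time since the newest delivered sample was taken, with $A(t)=t$ before the first delivery. Setting $L_0=0$, we have
\begin{equation}\label{eq:area}
\int_{S_k}^{S_{k+1}}A(t)\dd t=L_{k-1}D_k+\tfrac12L_k^2 .
\end{equation}

\subsection{Optimization Problem Formulation}
Let $f_{\mathsf{max}}\in(0,\infty]$ be the frequency limit and $T:=1/f_{\mathsf{max}}$. Thus $T=0$ means that there is no constraint.
\begin{pb}\label{pb}
\[
\opt:=\inf_\pi\limsup_{K\to\infty}\frac{\E\int_0^{S_{K+1}}A(t)\dd t}{\E[S_{K+1}]},\qquad\text{s.t. }\ \liminf_{K\to\infty}\frac{\E[S_{K+1}]}{K}\ge T .
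\]
\end{pb}
The \emph{regret} of $\pi$ after $K$ cycles is
\[
\Reg_K(\pi,P):=\E\int_0^{S_{K+1}}A(t)\dd t-\opt\cdot\E[S_{K+1}],
\]
taken to be $+\infty$ if the first term is infinite. The optimality gap studied in \cite{tang} equals $\Reg_K/\E[S_{K+1}]$.

A policy can make its regret tend to $-\infty$ by violating an active constraint by $o(K)$. We therefore impose the constraint at finite horizons:
\begin{equation}\label{eq:feas}
\E[S_{K+1}]\ge KT .
\end{equation}
For a class $\mathcal{Q}$ of laws, the minimax regret is
\[
\mathcal{R}_K(\mathcal{Q}):=\inf_\pi\sup_{Q\in\mathcal{Q}}\Reg_K(\pi,Q),
\]
where $\pi$ must satisfy \eqref{eq:feas} at the horizon $K$ under every $Q\in\mathcal{Q}$. Here $\pi$ may depend on $K$ and $\mathcal{Q}$. For local results we use the neighborhoods
\[
\mathcal{N}_\epsilon(P):=\{Q\ll P:\ |\mathrm{d}Q/\mathrm{d}P-1|\le\epsilon\},\qquad 0<\epsilon\le\tfrac12 .
\]

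\section{Problem Resolution}
We first recall the optimal policy for known $P$ and decompose the regret. We then describe the online policy and state its guarantees. All proofs are in the appendices.

\subsection{A Renewal-Reward Process Reformulation}
For $u\ge0$ define
\[
F(u):=P(D\le u),\qquad \ell(u):=\E[\max\{u,D\}],\qquad G(u):=\E[((D-u)^+)^2],
\]
and let $d:=\inf\{u:F(u)>0\}$. The function $\ell$ has right derivative $F$. It is constant on $[0,d]$ and strictly increasing on $[d,\infty)$. The function $u^2-G(u)$ has derivative $2\ell(u)>0$, so it has a unique root $\gamma$. Since $\gamma=\|(D-\gamma)^+\|_2$, we have $\Db/2\le\gamma\le\|D\|_2$. Put
\[
\tau:=\min\{u\ge0:\ell(u)\ge T\},\qquad \beta:=\max\{\gamma,\tau\},\qquad
\gamma^\star:=\frac{\E[\max\{\beta,D\}^2]}{2\ell(\beta)},\qquad \nu:=\beta-\gamma^\star .
\]
Note that $\tau\le T$. We call $P$ \emph{slack} if $\ell(\gamma)>T$, \emph{critical} if $\ell(\gamma)=T$, and \emph{active} if $\ell(\gamma)<T$. The last condition is equivalent to $\tau>\gamma$.

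\begin{theorem}[{\cite{sun}, restated}]\label{thm:sun}
The policy $W_k=(\beta-D_k)^+$ solves Problem~\ref{pb}, and $\opt=\gamma^\star+\Db$.
\end{theorem}

For an arbitrary policy, define the deviation, the loss and the regret of cycle $k$ by
\[
\Delta_k:=L_k-\max\{\beta,D_k\},\qquad \lambda_k:=\tfrac12\Delta_k^2+(D_k-\beta)^+\Delta_k,\qquad \rho_k:=\E[\tfrac12L_k^2-\gamma^\star L_k].
\]
Since $\Delta_k\ge0$ when $D_k>\beta$, we have $\lambda_k\ge\frac12\Delta_k^2$.

\begin{lemma}\label{lem:dec}
We have $\gamma\le\gamma^\star\le\beta$ and $\nu\ell(\beta)=\nu T$, and $\nu>0$ if and only if $P$ is active. Every policy with finite regret satisfies
\begin{align}
\Reg_K&=\sum_{k\le K}\rho_k-\Db\,\E[L_K],\qquad \rho_k=\E[\lambda_k]+\nu(\E[L_k]-T),\label{eq:dec}\\
\Reg_K&\ge\sum_{k<K}\E[\lambda_k]+\tfrac12\E[\lambda_K]+\nu(\E[S_{K+1}]-KT)-\kappa,\label{eq:low}
\end{align}
where $\kappa:=\Db(\Db+\ell(\beta))$.
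\end{lemma}
The constant $\kappa$ is bounded on every class of laws considered below.

\subsection{Proposed Online Algorithm}
Let $c_k:=\sqrt k/\ln(k+1)$, in any fixed unit of time. After observing $D_k$, the policy $\on$ performs three steps.
\begin{itemize}
\item It computes, from all $k$ delays \emph{including the current one},
\[
\hat\ell_k(u):=\frac1k\sum_{i\le k}\max\{u,D_i\},\qquad \hat\tau_k:=\min\{u\ge0:\hat\ell_k(u)\ge T\}.
\]
\item It removes one index of a largest delay from $\{1,\dots,k\}$, leaving a set $I_k$. It finds the unique root $\hat\gamma_k\ge0$ of $u^2=\hat G_k(u)$, where
\[
\hat G_k(u):=\frac1k\sum_{i\in I_k}\big((\min\{D_i,c_k\}-u)^+\big)^2 .
\]
\item It sets $b_k:=\max\{\hat\gamma_k,\hat\tau_k\}$ and waits for $W_k=(b_k-D_k)^+$.
\end{itemize}
Including the current delay gives exact feasibility. Removing the largest delay adapts the estimate to the unknown tail. The cap $c_k$ makes large overestimates of $\gamma$ very unlikely, which matters when the constraint is active. Unlike the algorithm of \cite{tang}, this policy stores the past delays.

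\subsection{Theoretic Analysis}
\begin{theorem}\label{thm:as}
For every $P$ and every $T\ge0$, the policy $\on$ satisfies $\E[L_k]\ge T$ for all $k$, and hence \eqref{eq:feas} for all $K$. Moreover, $\Reg_K=o(K)$, and almost surely
\[
\frac{S_{K+1}}{K}\to\ell(\beta)\ge T,\qquad \frac1{S_{K+1}}\int_0^{S_{K+1}}A(t)\dd t\to\opt .
\]
\end{theorem}

Now suppose that $P$ has no atoms, which is weaker than the absolute continuity assumed in \cite{tang}. Let $p:=F(\beta)$ be the probability that the optimal policy waits, and define
\begin{equation}\label{eq:C}
C_{\mathsf s}:=\frac{p\,\Var[((D-\beta)^+)^2]}{8\,\ell(\beta)^2},\qquad
C_{\mathsf a}:=\frac{\Var[(D-\beta)^+]}{2p},\qquad
C(P):=\begin{cases}C_{\mathsf s},&P\text{ slack},\\ C_{\mathsf a},&P\text{ active},\\ \max\{C_{\mathsf s},C_{\mathsf a}\},&P\text{ critical}.\end{cases}
\end{equation}
If $p=0$, we set $C_{\mathsf a}=\infty$. If $\E[D^4]=\infty$, we set $C_{\mathsf s}=0$ when $\beta<d$ and $C_{\mathsf s}=\infty$ otherwise. An active law has $\ell(\beta)=T>\Db$, so $p>0$ and $C(P)<\infty$.

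\begin{theorem}\label{thm:exact}
Let $P$ have no atoms and $C(P)<\infty$. Then
\begin{equation}\label{eq:point}
\lim_{K\to\infty}\frac{\Reg_K(\on,P)}{\ln K}=\begin{cases}C(P),&P\text{ slack or active},\\ (C_{\mathsf s}+C_{\mathsf a})/2,&P\text{ critical},\end{cases}
\end{equation}
and
\begin{equation}\label{eq:unif}
\lim_{\epsilon\downarrow0}\ \limsup_{K\to\infty}\ \sup_{Q\in\mathcal{N}_\epsilon(P)}\frac{\Reg_K(\on,Q)}{\ln K}\le C(P).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $P$ have no atoms and let $0<\epsilon\le1/2$.
\begin{itemize}
\item[(a)] In all cases, including $C(P)=\infty$,
\[
\liminf_{K\to\infty}\frac{\mathcal{R}_K(\mathcal{N}_\epsilon(P))}{\ln K}\ge C(P).
\]
\item[(b)] Let $P$ be active, and let $\pi$ satisfy \eqref{eq:feas} for all $K$ under every law in $\mathcal{N}_\epsilon(P)$. If $\Reg_K(\pi,P)=o(\sqrt K)$, then
\[
\liminf_{K\to\infty}\frac{\Reg_K(\pi,P)}{\ln K}\ge C(P).
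\]
Without the condition on $\Reg_K$, this holds with $\limsup$ in place of $\liminf$.
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{eq:unif} and Theorem~\ref{thm:conv}(a), $C(P)$ is the exact local minimax coefficient for every continuous law and every $f_{\mathsf{max}}$. Part (b) says that under an active constraint, a feasible policy cannot do better even if it is designed for $P$. No such statement holds for $T=0$, where the fixed threshold $\gamma$ has bounded regret at $P$.
\end{remark}

For the worst case, let $\mathcal{B}$ be the class of laws supported on $[0,B]$. For $0<m<B$ and $r\ge2$, let $\mathcal{M}_r$ be the class of laws with $\Db\ge m$ and $\E[D^r]\le B^r$. Atoms are allowed in both classes.

\begin{theorem}\label{thm:minimax}
As $K\to\infty$, the following hold.
\begin{itemize}
\item[(a)] If $T=0$, then $\mathcal{R}_K(\mathcal{B})=(B^2/8+o(1))\ln K$.
\item[(b)] If $0<T<B$, then $\mathcal{R}_K(\mathcal{B})=\Theta(\sqrt K)$.
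\item[(c)] If $T=0$, then $\mathcal{R}_K(\mathcal{M}_r)=\Theta(K^{4/r-1})$ for $2\le r<4$, and $\mathcal{R}_K(\mathcal{M}_r)=\Theta(\ln K)$ for $r\ge4$.
\end{itemize}
All upper bounds are attained by $\on$, and the lower bounds use only absolutely continuous laws. In particular, for all $P\in\mathcal{B}$, $T\ge0$ and $K\ge1$,
\begin{equation}\label{eq:bounded}
\Reg_K(\on,P)\le\frac{B^2}{8}\ln K+TB\sqrt K+\Big(33+\frac{n_B}{2}\Big)B^2,\qquad n_B:=\#\{k:c_k<B\}.
\end{equation}
\end{theorem}

\begin{remark}
For $T=0$, the coefficient of $\ln K$ obtained in the proof of \cite[Theorem 3]{tang} is $(B+\gamma_{\mathsf{ub}})^4/\Db_{\mathsf{lb}}^2$, where $\gamma_{\mathsf{ub}}\ge\gamma$ and $\Db_{\mathsf{lb}}\le\Db$ must be known. It exceeds $B^2$ and is unbounded over $\mathcal{B}$.
\end{remark}

\begin{remark}\label{rem:path}
The expectation in \eqref{eq:feas} cannot be removed. Let $P$ be active with $P(D>\tau)>0$ and no atoms. Any policy with $S_{n+1}\ge nT$ almost surely for all $n$ has $\max_{n\le K}\Reg_n=\Omega(K^{1/3})$, even if it knows $P$. See Appendix~\ref{app:path}.
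\end{remark}

\section{An Example}
Let $D$ be uniform on $[0,1]$. Then $\gamma^3+3\gamma=1$, so $\gamma\approx0.322$ and $\ell(\gamma)=(1+\gamma^2)/2\approx0.552$. For $T<\ell(\gamma)$, formula \eqref{eq:C} gives
\[
C(P)=\frac{\gamma\,((1-\gamma)^5/5-\gamma^4)}{2(1+\gamma^2)^2}\approx0.0024 .
\]
The bound of \cite{tang} for $T=0$ has a coefficient above $12$. For $\ell(\gamma)<T<1$ we have $\tau=\sqrt{2T-1}$ and
\[
C(P)=\frac{(1-\tau)^3(1+3\tau)}{24\tau},
\]
which tends to about $0.079$ as $T\downarrow\ell(\gamma)$. The cost of learning therefore jumps by a factor of more than $30$ when the constraint becomes active.

\section{Conclusions}
One policy, with no knowledge of the delay distribution, meets the sampling frequency constraint in expectation in every cycle and has the optimal local minimax coefficient of $\ln K$ at every continuous law. It is also minimax optimal over the bounded and moment classes of Theorem~\ref{thm:minimax}. We have not determined the local coefficient for laws with atoms, or the constants in parts (b) and (c) of that theorem.

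\appendices
\section{Proof of Lemma~\ref{lem:dec} and Theorem~\ref{thm:sun}}
Expanding $G(\beta)=\E[(\max\{\beta,D\}-\beta)^2]$ gives
\begin{equation}\label{eq:nu}
\beta^2-G(\beta)=2\nu\ell(\beta).
\end{equation}
Hence $\nu\ge0$, with $\nu>0$ exactly when $\beta>\gamma$. In that case $\beta=\tau>0$ and $\ell(\beta)=T$. Also,
\[
2(\gamma^\star-\gamma)\ell(\beta)=\E[(\max\{\beta,D\}-\gamma)^2]-\gamma^2\ge G(\gamma)-\gamma^2=0 .
\]

For the moment, define the regret with $\gamma^\star+\Db$ in place of $\opt$. Since $D_k$ is independent of $L_{k-1}$, \eqref{eq:area} gives the first identity in \eqref{eq:dec}. For the second, note that
\[
\tfrac12L_k^2-\gamma^\star L_k=\tfrac12(L_k-\beta)^2-\tfrac12\beta^2+\nu L_k,\qquad
\tfrac12(L_k-\beta)^2=\lambda_k+\tfrac12((D_k-\beta)^+)^2 .
\]
Take expectations and use \eqref{eq:nu} and $\nu\ell(\beta)=\nu T$. Inequality \eqref{eq:low} then follows from
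\[
\Db\,\E[L_K]=\Db\ell(\beta)+\Db\,\E[\Delta_K]\le\kappa+\tfrac14\E[\Delta_K^2]\le\kappa+\tfrac12\E[\lambda_K].
\]

By \eqref{eq:low} and $\E[S_{K+1}]\ge K\Db$, every policy allowed in Problem~\ref{pb} has average AoI at least $\gamma^\star+\Db$. The threshold $\beta$ is feasible and has $\rho_k=0$, so it attains this value. Thus $\opt=\gamma^\star+\Db$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:as}}
Let $\hat F_k$ be the empirical distribution function of $D_1,\dots,D_k$. Put $\hat g_k:=\hat G_k(\gamma)$, $Y_i:=((D_i-\gamma)^+)^2$ and $Y:=Y_1$, so that $\E[Y]=\gamma^2$. We need two lemmas, which are also used later.

\begin{lemma}\label{lem:gam}
We have $\hat\gamma_k\le c_k$. For all $\eta,y>0$,
\begin{align}
|\hat\gamma_k-\gamma|&\le|\sqrt{\hat g_k}-\gamma|\le|\hat g_k-\gamma^2|/\gamma,\label{eq:g1}\\
\Pr(\hat\gamma_k>\gamma+\eta)&\le\exp(-\eta^2\ln^2(k+1)),\label{eq:g2}\\
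\|\hat g_k-\gamma^2\|_2&\le\frac{\|\min\{Y,y\}\|_2}{\sqrt k}+\frac yk+2\E[(Y-y)^+]+\E[D^2;D>c_k].\label{eq:g3}
\end{align}
\end{lemma}
\begin{IEEEproof}
The function $\hat G_k$ is nonincreasing and vanishes at $c_k$. Hence $\hat\gamma_k\le c_k$, and $\hat\gamma_k$ lies between $\gamma$ and $\sqrt{\hat g_k}$. This gives \eqref{eq:g1}.

Let $Y_i':=((\min\{D_i,c_k\}-\gamma)^+)^2\in[0,c_k^2]$. Then $0\le\gamma^2-\E[Y_i']\le\E[D^2;D>c_k]$. The event in \eqref{eq:g2} implies $\frac1k\sum_{i\le k}Y_i'>(\gamma+\eta)^2$. By convexity, $\E\exp(tY_i'/c_k^2)\le\exp((e^t-1)\gamma^2/c_k^2)$ for $t\ge0$. Take $e^t=1+\eta/\gamma$, so that $t\ge\eta/(\gamma+\eta)$. Markov's inequality bounds the probability by $\exp(-k\eta^2/c_k^2)$, which is \eqref{eq:g2}.

For \eqref{eq:g3}, write $Y_i'=\min\{Y_i',y\}+Z_i$ with $Z_i:=(Y_i'-y)^+$. The removed index maximizes both parts. The average of the first part deviates from its mean by at most $\|\min\{Y,y\}\|_2/\sqrt k$ in $L^2$, and removing one term changes it by at most $y/k$. For the second part, let $\Sigma:=\sum_iZ_i$ and $M:=\max_iZ_i$. Then
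\[
(\Sigma-M)^2\le\Sigma^2-M\Sigma\le\Sigma^2-\sum_iZ_i^2=\sum_{i\ne j}Z_iZ_j .
\]
Thus $\|(\Sigma-M)/k\|_2\le\E[Z_1]\le\E[(Y-y)^+]$. The triangle inequality gives \eqref{eq:g3}.
\end{IEEEproof}

\begin{lemma}\label{lem:step}
Under $\on$, we have $\E[L_k]=\E[\hat\ell_k(b_k)]\ge T$ and
\begin{align}
\rho_k&=\E\int_\beta^{b_k}(u-\beta)\hat F_k(u)\dd u+\nu\,\E[\hat\ell_k(b_k)-T],\label{eq:step}\\
\rho_k&\le\tfrac12\E[(\hat\gamma_k-\gamma)^2]+T\sqrt{\Var[D]/k}.\label{eq:crude}
\end{align}
\end{lemma}
\begin{IEEEproof}
The threshold $b_k$ is a bounded symmetric function of $D_1,\dots,D_k$. Hence the pairs $(b_k,D_i)$, $i\le k$, all have the same law. Averaging over $i$ gives $\E[L_k]=\E[\hat\ell_k(b_k)]$, and $\hat\ell_k(b_k)\ge T$ by construction.

Similarly, $\rho_k=\E[\Phi(b_k)]$, where $\Phi(u):=\frac1k\sum_i(\frac12\max\{u,D_i\}^2-\gamma^\star\max\{u,D_i\})$. We have $\E[\Phi(\beta)]=0$, and $\Phi$ has right derivative $(u-\gamma^\star)\hat F_k(u)$. Therefore
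\[
\rho_k=\E[J],\qquad J:=\int_\beta^{b_k}(u-\gamma^\star)\hat F_k(u)\dd u .
\]
Writing $u-\gamma^\star=(u-\beta)+\nu$ and using $\nu\E[\hat\ell_k(\beta)]=\nu T$ gives \eqref{eq:step}.

For \eqref{eq:crude}, put $e:=|\hat\ell_k(\beta)-\ell(\beta)|$ and consider four cases.
\begin{itemize}
\item If $b_k=\hat\gamma_k>\beta$, then $J\le\frac12(\hat\gamma_k-\gamma)^2$, because $\gamma\le\gamma^\star\le\beta$.
\item If $b_k=\hat\tau_k>\beta$, then $b_k\le T$ and $\hat\ell_k(b_k)=T\le\ell(\beta)$. So $J\le T(\hat\ell_k(b_k)-\hat\ell_k(\beta))\le Te$.
\item If $b_k\le\beta=\gamma$, then $\gamma^\star=\gamma$ and $J\le\frac12(\gamma-b_k)^2\le\frac12(\gamma-\hat\gamma_k)^2$.
\item If $b_k\le\beta$ and $\beta>\gamma$, then $\gamma^\star\le T=\ell(\beta)\le\hat\ell_k(b_k)$. So $J\le T(\hat\ell_k(\beta)-\hat\ell_k(b_k))\le Te$.
\end{itemize}
Finally, $\E[e^2]=\Var[\max\{\beta,D\}]/k\le\Var[D]/k$.
\end{IEEEproof}

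We now prove Theorem~\ref{thm:as}. Feasibility is part of Lemma~\ref{lem:step}. For each fixed $c$ and all large $k$,
\[
\frac1k\sum_{i\le k}((\min\{D_i,c\}-\gamma)^+)^2-\frac{c^2}k\le\hat g_k\le\frac1k\sum_{i\le k}Y_i .
\]
Letting $k\to\infty$ and then $c\to\infty$ shows that $\hat g_k\to\gamma^2$ almost surely. The right side is uniformly integrable, so the convergence also holds in $L^1$. By \eqref{eq:g1}, $(\hat\gamma_k-\gamma)^2\le|\hat g_k-\gamma^2|$. Thus $\hat\gamma_k\to\gamma$ almost surely and in $L^2$. Now \eqref{eq:dec}, \eqref{eq:low} and \eqref{eq:crude} give $\Reg_K=o(K)$.

We have $\ell(u)<T$ for $u<\tau$, and $\ell(u)>T$ for $u>\max\{\tau,d\}$. The strong law for $\hat\ell_k(u)$ therefore gives $\max\{\hat\tau_k,d\}\to\max\{\tau,d\}$ almost surely. Since $D_k\ge d$, it follows that $\Delta_k\to0$ almost surely. The averages of $L_k$ and of \eqref{eq:area} thus have the same limits as under the threshold $\beta$. By the strong law, these limits are $\ell(\beta)$ and $(\gamma^\star+\Db)\ell(\beta)$. \hfill$\blacksquare$

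\section{Proof of Theorem~\ref{thm:exact}}
Let $k_n\to\infty$ and $Q_n\in\mathcal{N}_{\epsilon_n}(P)$ with $\epsilon_n\to0$. A subscript $n$ marks a parameter of $Q_n$. Put $h_n:=\sqrt{k_n}(\tau_n-\gamma_n)$.

\begin{lemma}\label{lem:seq}
Under the assumptions of Theorem~\ref{thm:exact}, the sequence $k_n\rho_{k_n}(Q_n)$ is bounded. If $P$ is slack or active, it converges to $C(P)$. If $P$ is critical, it converges to $C_{\mathsf s}$, $(C_{\mathsf s}+C_{\mathsf a})/2$ or $C_{\mathsf a}$ when $h_n$ tends to $-\infty$, $0$ or $+\infty$, respectively.
\end{lemma}

\subsection{Proof of \eqref{eq:point} and \eqref{eq:unif}}
Take $Q_n=P$ and $k_n=n$ in Lemma~\ref{lem:seq}. For critical $P$ we have $p>0$, so $\tau=\gamma$ and $h_n=0$. Since $\E[L_K]\le\Db+T+\E[\hat\gamma_K]$ is bounded, summing in \eqref{eq:dec} gives \eqref{eq:point}.

Next fix $\eta>0$. There is an integer $N\ge2$ such that, for all $k\ge N$ and $Q\in\mathcal{N}_{1/N}(P)$:
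\begin{itemize}
\item $k\rho_k(Q)\le N$;
\item $k\rho_k(Q)\le C(P)+\eta$, unless $\sqrt k\,|\tau_Q-\gamma_Q|\in[1/N,N]$.
\end{itemize}
Otherwise, counterexamples for $N=2,3,\dots$ would have a subsequence contradicting Lemma~\ref{lem:seq}. For each $Q$, the exceptional $k$ lie in an interval $[x,N^4x]$, so they contribute at most $N(1+4\ln N)$ to $\sum_k\rho_k$. The terms with $k<N$ are uniformly bounded by \eqref{eq:crude}. Hence $\Reg_K(\on,Q)\le(C(P)+\eta)\ln K+\mathcal{O}(1)$ uniformly over $\mathcal{N}_{1/N}(P)$, which proves \eqref{eq:unif}. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:seq}}
We write $k=k_n$, work under $Q_n$, and drop the index $k$ from empirical quantities. The functions $F_n,\ell_n,G_n$ are within a factor $1\pm\epsilon_n$ of $F,\ell,G$. Hence $\gamma_n\to\gamma$, and $\tau_n\to\tau$ if $T>\Db$. Also $\sup_u|\hat F(u)-F(u)|\to0$ in probability.

Call a sequence of random variables \emph{tame} if its squares are uniformly integrable. We use two standard facts.
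\begin{itemize}
\item[(F1)] If $f_n\to f$ in $L^2(P)$, then $\zeta(f_n):=k^{-1/2}\sum_{i\le k}(f_n(D_i)-\E f_n(D_i))$ converges in law to $N(0,\Var_P[f])$, jointly for finitely many such sequences. This is the Lindeberg--Feller theorem. The variances converge too, so $\zeta(f_n)$ is tame.
\item[(F2)] If $\sqrt k\,X_n$ is tame and $\eta>0$, then $\E[X_n^2;|X_n|>\eta]=o(1/k)$. Hence $\Pr(|X_n|>\eta)$ and the first two moments of $(|X_n|-\eta)^+$ are $o(1/k)$.
\end{itemize}

\textbf{Step 1: the estimate $\hat\gamma$.} Suppose $\E_P[D^4]<\infty$, and put $f_n(x):=((x-\gamma_n)^+)^2$. We have
\[
0\le\frac1k\sum_if_n(D_i)-\hat G(\gamma_n)\le\frac1k\max_iD_i^2+\frac1k\sum_iD_i^2\ind(D_i>c_k).
\]
Both terms on the right are $o(k^{-1/2})$ in $L^2$. For the first, $\E[\max_iD_i^4]\le\eta^2k+k\E[D^4;D^2>\eta\sqrt k]$ for every $\eta>0$. The second has mean at most $\E[D^4]/c_k^2$ and variance at most $\E[D^4;D>c_k]/k$. So $\sqrt k(\hat G(\gamma_n)-\gamma_n^2)-\zeta(f_n)\to0$ in $L^2$. By \eqref{eq:g1}, $U_n:=\sqrt k(\hat\gamma-\gamma_n)$ is tame.

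The derivative of $u^2-\hat G(u)$ differs from $2\hat\ell(u)$ by at most $\frac2k(\max_iD_i+\sum_iD_i\ind(D_i>c_k))$, which tends to zero in probability. The mean value theorem now gives
\begin{equation}\label{eq:U}
U_n=\frac{\zeta(f_n)}{2\ell(\gamma)}+o_P(1)\ \Rightarrow\ Z_{\mathsf s}\sim N\Big(0,\frac{\Var_P[((D-\gamma)^+)^2]}{4\ell(\gamma)^2}\Big).
\end{equation}

\textbf{Step 2: the estimate $\hat\tau$.} Suppose $T>\Db$, so that $\tau>d$ and $\ell_n(\tau_n)=T$ for large $n$. Fix $a\in(d,\tau)$ and put $e_n:=\hat\ell(\tau_n)-T$. By (F1), $\sqrt k\,e_n$ is tame.

Outside an event of exponentially small probability, $\hat F(a)\ge F(a)/2$, and so $\hat\ell$ has slope at least $F(a)/2$ on $[a,\infty)$. If moreover $\hat\tau\ge a$, then $\hat\ell(\hat\tau)=T$ and $|\hat\tau-\tau_n|\le2|e_n|/F(a)$. If instead $\hat\tau<a$, then $e_n\ge(\tau_n-a)F(a)/2$, while $|\hat\tau-\tau_n|\le T$. In both cases $|\hat\tau-\tau_n|$ is at most a constant times $|e_n|$. On the exceptional event it is at most $T$. Hence $V_n:=\sqrt k(\hat\tau-\tau_n)$ is tame.

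With probability tending to one, $-e_n=\int_{\tau_n}^{\hat\tau}\hat F(u)\dd u$. Since $F$ is continuous,
\begin{equation}\label{eq:V}
V_n=-\frac{\sqrt k\,e_n}{F(\tau)}+o_P(1)\ \Rightarrow\ Z_{\mathsf a}\sim N\Big(0,\frac{\Var_P[(D-\tau)^+]}{F(\tau)^2}\Big).
\end{equation}
Also, $\hat\ell$ is 1-Lipschitz and $\hat\ell(\hat\tau)=\max\{T,\hat\ell(0)\}$. By (F1) and (F2), $\E[(\hat\ell(0)-T)^+]=o(1/k)$. Therefore
\begin{equation}\label{eq:surplus}
0\le\E[\hat\ell(b)-T]\le\E[(\hat\gamma-\hat\tau)^+]+o(1/k).
\end{equation}

\textbf{Step 3: the regret.} The integral in \eqref{eq:step} equals $\frac12\hat p\,(b-\beta_n)^2$ for some $\hat p$ between $\hat F(b)$ and $\hat F(\beta_n)$. Suppose $\beta_n\to\beta$, and $\sqrt k(b-\beta_n)$ is tame and converges in law to $Z$. Then $\hat p\to p$ in probability, and $k$ times the first term of \eqref{eq:step} tends to $\frac p2\E[Z^2]$. This limit is $C_{\mathsf s}$ for $Z=Z_{\mathsf s}$ when $\beta=\gamma$, and $C_{\mathsf a}$ for $Z=Z_{\mathsf a}$ when $\beta=\tau$.

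\emph{Slack $P$ with $\E_P[D^4]<\infty$.} For large $n$, $\beta_n=\gamma_n$ and $\nu_n=0$. Choose $\eta\in(0,\gamma/2)$ with $\ell(\gamma-2\eta)>T$. For large $n$,
\[
0\le b-\hat\gamma\le T\,\ind(\hat\ell(\gamma-2\eta)<T)+(|\hat\gamma-\gamma_n|-\eta)^+ .
\]
By (F2), the second moment of this is $o(1/k)$. So $Z=Z_{\mathsf s}$.

\emph{Slack $P$ with $\E_P[D^4]=\infty$.} Here $C(P)<\infty$ means $\gamma<d$, so $T<\Db$ and $C(P)=0$. Again $\beta_n=\gamma_n<d$ and $\nu_n=0$ for large $n$. Since $\hat F$ vanishes on $[0,d)$, \eqref{eq:step} gives
\[
0\le\rho_k\le\tfrac12T^2\Pr(\hat\ell(0)<T)+\tfrac12c_k^2\Pr(\hat\gamma>d).
\]
This is $o(1/k)$ by (F2) and \eqref{eq:g2}.

\emph{Active $P$.} Let $\eta:=(\tau-\gamma)/3$. For large $n$, $\beta_n=\tau_n$ and
\[
b-\hat\tau=(\hat\gamma-\hat\tau)^+\le c_k\,\ind(\hat\gamma>\gamma_n+\eta)+(|\hat\tau-\tau_n|-\eta)^+ .
\]
By \eqref{eq:g2} and (F2), its first two moments are $o(1/k)$. So $Z=Z_{\mathsf a}$, and the second term of \eqref{eq:step} is $o(1/k)$ by \eqref{eq:surplus}.

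\emph{Critical $P$.} Here $C(P)<\infty$ forces $p>0$ and $\E_P[D^4]<\infty$. Hence $T>\Db$ and $\tau=\gamma$, and \eqref{eq:U} and \eqref{eq:V} hold jointly. The sequence
\[
\sqrt k(b-\beta_n)=\max\{U_n-h_n^+,\ V_n-(-h_n)^+\}
\]
is bounded in absolute value by $|U_n|+|V_n|$, so it is tame. Its limit is $Z_{\mathsf s}$, $\max\{Z_{\mathsf s},Z_{\mathsf a}\}$ or $Z_{\mathsf a}$ when $h_n$ tends to $-\infty$, $0$ or $+\infty$. A centered Gaussian pair is symmetric under a change of sign. Hence its maximum and minimum have the same second moment, and
\[
\E[\max\{Z_{\mathsf s},Z_{\mathsf a}\}^2]=\tfrac12(\E[Z_{\mathsf s}^2]+\E[Z_{\mathsf a}^2]).
\]
By Lemma~\ref{lem:dec}, $\nu_n\le(\tau_n-\gamma_n)^+$. So by \eqref{eq:surplus}, $k$ times the second term of \eqref{eq:step} is at most
\[
h_n^+\,\E[(U_n-V_n-h_n)^+]+o(1).
\]
For $h\ge0$ we have $h(x-h)^+\le\min\{h|x|,\,x^2\ind(x>h)\}$. This term is therefore bounded, and it vanishes in each of the three limits. \hfill$\blacksquare$

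\section{Proof of Theorem~\ref{thm:conv}}
A \emph{score} is a bounded function $s$ with $\E_P[s(D)]=0$. We write $Q_\theta$ for the law with $\mathrm{d}Q_\theta=(1+\theta s)\,\mathrm{d}P$. By truncation and the Cauchy--Schwarz inequality, every integrable $\psi$ satisfies
\begin{equation}\label{eq:dual}
\sup_{s\ne0}\frac{(\E_P[s\psi])^2}{\E_P[s^2]}=\Var_P[\psi]\in[0,\infty].
\end{equation}

\subsection{Proof of Part (a)}
First let $P$ be slack or active with $p>0$, and fix a nonzero score $s$. For small $|\theta|$, the law $Q_\theta$ has the same type as $P$. Its threshold $\beta_\theta$ solves $u^2=G_\theta(u)$ in the slack case and $\ell_\theta(u)=T$ in the active case. By the implicit function theorem, $\beta_\theta$ is continuously differentiable, and $\beta_0'=\E_P[s\psi]$ with
\[
\psi=\frac{((D-\beta)^+)^2}{2\ell(\beta)}\quad\text{(slack)},\qquad \psi=-\frac{(D-\beta)^+}{p}\quad\text{(active)}.
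\]
In both cases $C(P)=\frac p2\Var_P[\psi]$.

Take a small $\eta>0$ with $\delta:=\eta\|s\|_\infty\le\epsilon$. For $|\theta|\le\eta$, the Fisher information of $Q_\theta$ is at most $\bar I:=\E_P[s^2]/(1-\delta)$. Let $\varphi$ be a continuously differentiable probability density on $[-\eta,\eta]$ that vanishes at both ends and has $I_\varphi:=\int\varphi'^2/\varphi<\infty$. The van Trees inequality \cite{gill} states that every estimator $\hat\beta$ based on $j$ i.i.d.\ observations satisfies
\[
\int\E_\theta[(\hat\beta-\beta_\theta)^2]\varphi(\theta)\dd\theta\ge\frac{(\int\beta_\theta'\varphi(\theta)\dd\theta)^2}{j\bar I+I_\varphi}.
\]

Let $a:=\min_{|\theta|\le\eta}\beta_\theta$. On $\{D_k\le a\}$, the loss under $Q_\theta$ is $\lambda_k=\frac12(L_k-\beta_\theta)^2$. For each fixed value of $D_k$ and of the seed, $L_k$ is an estimator based on $k-1$ observations. Since $Q_\theta\ge(1-\delta)P$, for $k\ge2$ we obtain
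\[
\int\E_\theta[\lambda_k]\varphi(\theta)\dd\theta\ge\frac{(1-\delta)F(a)}2\cdot\frac{(\int\beta_\theta'\varphi(\theta)\dd\theta)^2}{(k-1)\bar I+I_\varphi}.
\]
Under \eqref{eq:feas}, the term containing $\nu$ in \eqref{eq:low} is nonnegative. Sum over $k<K$, divide by $\ln K$, and let $K\to\infty$ and then $\eta\downarrow0$. This gives
\[
\liminf_{K\to\infty}\frac{\mathcal{R}_K(\mathcal{N}_\epsilon(P))}{\ln K}\ge\frac p2\cdot\frac{(\E_P[s\psi])^2}{\E_P[s^2]} .
\]
Now apply \eqref{eq:dual}.

There is nothing to prove if $C(P)=0$. Two cases remain: critical $P$, and slack $P$ with $\gamma=d$ and $\E[D^4]=\infty$. Take a strictly increasing score. For $\theta>0$, passing from $P$ to $Q_\theta$ strictly increases the mean of every nondecreasing function that is not almost surely constant. Hence $\gamma_\theta>\gamma$ and $\ell_\theta(\gamma_\theta)>\ell(\gamma)$. Both inequalities reverse for $\theta<0$.

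Thus $Q_\theta$ is slack for $\theta>0$ in both cases, and $C(Q_\theta)\to C_{\mathsf s}$ as $\theta\downarrow0$. If $C_{\mathsf s}=\infty$, this holds because $\gamma_\theta>d$, so that $Q_\theta$ has positive waiting probability and $C(Q_\theta)=\infty$.

If $P$ is critical, then $Q_\theta$ is active for $\theta<0$. Every limit point $u$ of $\tau_\theta$ as $\theta\uparrow0$ satisfies $u\ge d$ and $\ell(u)=\ell(\gamma)$, so $\tau_\theta\to\max\{\gamma,d\}$. Consequently $F_\theta(\tau_\theta)\to p$ and
\[
\Var_\theta[(D-\tau_\theta)^+]\to\Var_P[(D-\gamma)^+]>0 .
\]
So $C(Q_\theta)\to C_{\mathsf a}$, also when $p=0$.

For small $|\theta|$, $\mathcal{N}_\epsilon(P)$ contains a neighborhood of $Q_\theta$, and $\mathcal{R}_K$ is monotone in the class. Applying the first case to $Q_\theta$ completes the proof. \hfill$\blacksquare$

\subsection{Proof of Part (b)}
Expectations without a subscript are under $P$, and $\Delta_k,\lambda_k$ are defined with the threshold $\beta=\tau$ of $P$. Put $\xi:=\max\{\tau,D\}-T$, which has mean zero. Since $\nu>0$ and $\Reg_n=o(\sqrt n)$, \eqref{eq:feas} and \eqref{eq:low} give
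\begin{equation}\label{eq:small}
\sum_{k\le n}\E[\lambda_k]=o(\sqrt n),\qquad \sum_{k\le n}\E[\Delta_k]=\E[S_{n+1}]-nT=o(\sqrt n).
\end{equation}

Fix a score with $\E[s^2]=1$, and fix $t\in(0,1]$ and $\eta>0$. Put $\theta:=t/\sqrt n$ and $\Lambda_k:=\prod_{i\le k}(1-\theta s(D_i))$. For large $n$, \eqref{eq:feas} holds under $Q_{-\theta}$, where it reads $\sum_{k\le n}\E[\Lambda_k\Delta_k]\ge n\theta\,\E[s\xi]$. With \eqref{eq:small} this gives
\begin{equation}\label{eq:cm}
n\theta\,\E[s\xi]\le\sum_{k\le n}\E[(\Lambda_k-1)\Delta_k]+o(\sqrt n).
\end{equation}

Let $H_k:=\{D_k\le\tau+\eta\}$. Outside $H_k$ we have $0\le\Delta_k\le\lambda_k/\eta$. Using $x\le1+x^2$ there and then Cauchy--Schwarz,
\begin{equation}\label{eq:split}
\E[(\Lambda_k-1)\Delta_k]\le\|\Delta_k\|_2\Big(\|(\Lambda_k-1)\ind_{H_k}\|_2+\|\Lambda_k-1\|_4^2\Big)+\frac{\E[\lambda_k]}\eta .
\end{equation}
Write $\Lambda_k-1=(\Lambda_{k-1}-1)(1-\theta s(D_k))-\theta s(D_k)$. The variable $\Lambda_{k-1}-1$ is independent of $D_k$, with mean zero and variance $(1+\theta^2)^{k-1}-1\le k\theta^2e^{t^2}$. Therefore
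\[
\E[(\Lambda_k-1)^2;H_k]\le\theta^2(q_nk+1)\le\theta^2q_nw_k,
\]
where $q_n:=e^{t^2}(1+\theta\|s\|_\infty)^2F(\tau+\eta)\ge p$ and $w_k:=k+1/p$.

Next, $\Lambda_k-1$ is a martingale with increments $-\theta s(D_i)\Lambda_{i-1}$, and $\E[\Lambda_i^4]\le(1+\mathcal{O}(\theta^2))^n$ is bounded. Burkholder's inequality gives, for $k\le n$,
\[
\|\Lambda_k-1\|_4^2\le c_sk\theta^2\le c_st\theta\sqrt{w_k},
\]
with a constant $c_s$ that depends only on $s$.

Put $u_k:=\sqrt{w_k}\,\|\Delta_k\|_2$. Substitute these bounds into \eqref{eq:split} and \eqref{eq:cm}, divide by $n\theta=t\sqrt n$, and use \eqref{eq:small}. We obtain
\[
\E[s\xi]\le\Big(e^{t^2/2}\sqrt{F(\tau+\eta)}+c_st\Big)\liminf_{n\to\infty}\frac1n\sum_{k\le n}u_k .
\]
Let $t,\eta\downarrow0$ and apply \eqref{eq:dual}. This yields
\[
\liminf_{n\to\infty}\frac1n\sum_{k\le n}u_k\ge v:=\sqrt{\Var[\xi]/p}=\sqrt{2C_{\mathsf a}} .
\]
Summation by parts gives $\sum_{k<K}u_k/w_k\ge(v-o(1))\ln K$. Since $u_k^2\ge2vu_k-v^2$, \eqref{eq:low} implies
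\[
\Reg_K\ge\frac12\sum_{k<K}\frac{u_k^2}{w_k}-\kappa\ge\Big(\frac{v^2}2-o(1)\Big)\ln K .
\]
This is the first claim. For the second, note that $\Reg_K\ge-\kappa$. So if $\Reg_K$ is not $o(\sqrt K)$, then $\limsup_K\Reg_K/\ln K=\infty$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:minimax}}
\subsection{Upper Bounds}
Let $P\in\mathcal{B}$. If $c_k<B$, we use $(\hat\gamma_k-\gamma)^2\le B^2$. Otherwise the cap has no effect. Put
\[
x:=\frac{\hat g_k}{\gamma^2},\qquad \bar x:=\frac1{k\gamma^2}\sum_{i\le k}Y_i,\qquad z:=\frac{k\gamma^2}{B^2}.
\]
Since $0\le Y_i\le B^2$ and $\E[Y_i]=\gamma^2$,
\[
0\le\bar x-x\le z^{-1},\qquad \E[(\bar x-1)^2]\le z^{-1},\qquad \E[(\bar x-1)^4]\le3z^{-2}+z^{-3}.
\]
For $z\ge1$, these give $\E[(x-1)^2]\le z^{-1}+3z^{-3/2}$ and $\|x-1\|_3\le3z^{-1/2}$. Moreover,
\[
(\sqrt x-1)^2=\frac{(x-1)^2}{(1+\sqrt x)^2}\le\tfrac14(x-1)^2+\tfrac34|x-1|^3 .
\]
This is clear for $x\ge1$. For $x\le1$ it follows from $(1+\sqrt x)^{-2}\le(1+x)^{-2}\le\frac14+\frac34(1-x)$. Hence, by \eqref{eq:g1},
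\[
\tfrac12\E[(\hat\gamma_k-\gamma)^2]\le\frac{B^2}{8k}+\frac{21}2\gamma^2z^{-3/2}\qquad(z\ge1).
\]
Since $\gamma\le B$, the sum of $z^{-3/2}$ over all $k$ with $z\ge1$ is at most $3B^2/\gamma^2$. For $z<1$, the left side is at most $\frac12\gamma^2(\E[x]+1)\le\gamma^2$, and there are fewer than $B^2/\gamma^2$ such $k$. Summing \eqref{eq:crude} with $\Var[D]\le B^2/4$ proves \eqref{eq:bounded}. This gives the upper bounds in (a) and (b).

For (c), let $2\le r\le4$ and take $y=B^2k^{2/r}$ in \eqref{eq:g3}. Since $\E[Y^{r/2}]\le B^r$, each of $\|\min\{Y,y\}\|_2/\sqrt k$, $y/k$ and $\E[(Y-y)^+]$ is at most $B^2k^{2/r-1}$. The last term of \eqref{eq:g3} is at most $B^rc_k^{2-r}=\mathcal{O}(k^{2/r-1})$, because $1-r/2<2/r-1$ for $r>2$. With $\gamma\ge m/2$, \eqref{eq:g1} and \eqref{eq:crude} give $\rho_k=\mathcal{O}(k^{4/r-2})$ uniformly over $\mathcal{M}_r$. Summing proves the bound for $r\le4$. For $r>4$, use $\mathcal{M}_r\subset\mathcal{M}_4$.

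\subsection{Lower Bound in (a)}
Let $P_\delta:=(1-\delta)\mathsf{Uni}[0,\delta]+\delta\,\mathsf{Uni}[B-\delta,B]$. As $\delta\downarrow0$,
\[
\gamma\sim B\sqrt\delta,\qquad \ell(\gamma)\sim B\sqrt\delta,\qquad p\to1,\qquad \Var[((D-\gamma)^+)^2]\sim B^4\delta .
\]
Hence $C(P_\delta)\to B^2/8$. Since $\mathcal{N}_\epsilon(P_\delta)\subset\mathcal{B}$, Theorem~\ref{thm:conv}(a) applies.

\subsection{Lower Bound in (b)}
Let $a:=\min\{T/4,B-T\}$ and $P_0:=\mathsf{Uni}[T-a,T+a]$. This law has $\tau=0$ and $\gamma=(T^2+a^2/3)/(2T)$, so $c:=T-a-\gamma>0$. For $\theta>0$ define
\[
\mathrm{d}P_\theta:=\frac{e^{-\theta(D-T)}}{M(\theta)}\,\mathrm{d}P_0,\qquad M(\theta):=\E_0[e^{-\theta(D-T)}],\qquad \mu(\theta):=T-\E_\theta[D].
\]
Then $1\le M(\theta)\le e^{\theta^2a^2/2}$, and $\mu(\theta)\sim\theta a^2/3$ as $\theta\downarrow0$. For small $\theta>0$, the law $P_\theta$ is active. As $\theta\downarrow0$ we have $\tau_\theta\to T-a$ and $\gamma_\theta^\star\to\gamma$, so $\nu_\theta\to c$.

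Consider a policy satisfying \eqref{eq:feas} on $\mathcal{B}$. Put $f(\theta):=\E_\theta[\sum_{k\le K}W_k]$ and
\[
R:=\frac2c\sup_{Q\in\mathcal{B}}\big(\Reg_K(\pi,Q)+\kappa_Q\big).
\]
Under $P_0$ we have $\lambda_k\ge cW_k$, so \eqref{eq:low} gives $f(0)\le R$. For small $\theta>0$, \eqref{eq:feas} and \eqref{eq:low} give
\[
K\mu(\theta)\le f(\theta)\le K\mu(\theta)+R .
\]
By Cauchy--Schwarz under $P_0$ and $M(\theta)\ge1$, we have $f(\theta)^2\le f(0)f(2\theta)M(2\theta)^K$. Taking $\theta=K^{-1/2}$ yields
\[
(K\mu(\theta))^2\le e^{2a^2}R\,(K\mu(2\theta)+R).
\]
Both $K\mu(\theta)$ and $K\mu(2\theta)$ are of order $\sqrt K$. Hence $R=\Omega(\sqrt K)$.

\subsection{Lower Bound in (c)}
Let $a:=(m+B)/2$ and $P_0:=(1-\delta)\mathsf{Uni}[a,a+\delta]+\delta\,\mathsf{Uni}[0,\delta]$. Fix $\delta$ so small that $P_0$ has mean above $m$, $r$-th moment below $B^r$, and threshold $\gamma_0>\delta$. Its waiting probability $p$ is then positive, so $C(P_0)>0$. A neighborhood of $P_0$ lies in $\mathcal{M}_r$, and Theorem~\ref{thm:conv}(a) settles the case $r\ge4$.

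For $r<4$, put $x:=\alpha K^{1/r}$ and
\[
P_1:=\Big(1-\frac1{2K}\Big)P_0+\frac1{2K}\mathsf{Uni}[x,2x].
\]
For a small constant $\alpha>0$ and large $K$, we have $P_1\in\mathcal{M}_r$ and
\[
G_1(\gamma_0)-\gamma_0^2\ge\frac{x^2-2x\gamma_0}{2K}\ge\frac{x^2}{4K}.
\]
The function $u^2-G_1(u)$ vanishes at $\gamma_1\le B$ and has derivative at most $4B$ on $[0,B]$. So $\gamma_1-\gamma_0\ge x^2/(16BK)$.

For $k\le K$ we have $P_1^{\otimes k}\ge\frac12P_0^{\otimes k}$. The expected losses of cycle $k$ under the two laws therefore add up to at least
\[
\tfrac14\E_0\big[(L_k-\gamma_0)^2+(L_k-\gamma_1)^2;\ D_k\le\gamma_0\big]\ge\frac p8(\gamma_1-\gamma_0)^2 .
\]
By \eqref{eq:low}, the regret under one of the two laws is $\Omega(x^4/K)=\Omega(K^{4/r-1})$. \hfill$\blacksquare$

\section{Proof of Remark~\ref{rem:path}}\label{app:path}
Let $R:=\kappa+\max_{n\le K}\Reg_n$. Since $S_{n+1}\ge nT$ almost surely, \eqref{eq:low} gives
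\[
\E|S_{n+1}-nT|\le R/\nu\quad(n\le K),\qquad \sum_{k\le K}\E[\Delta_k^2]\le4R .
\]
Put $j:=\lfloor K^{2/3}\rfloor$. The first $K$ cycles contain at least $K/(2j)$ disjoint blocks of $j$ consecutive cycles. One of them, say $I$, has $\sum_{k\in I}\E[\Delta_k^2]\le8Rj/K$.

The variables $\xi_k:=\max\{\tau,D_k\}-T=L_k-T-\Delta_k$ are i.i.d., centered and nondegenerate. By the central limit theorem and Cauchy--Schwarz,
\[
\Omega(K^{1/3})=\E\Big|\sum_{k\in I}\xi_k\Big|\le\frac{2R}\nu+\sqrt{\frac{8Rj^2}K}\le\frac{2R}\nu+\sqrt{8R}\,K^{1/6}.
\]
Hence $R=\Omega(K^{1/3})$. \hfill$\blacksquare$

\end{document}
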